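\documentclass[11pt,letterpaper]{article}

\usepackage{fullpage,amsmath,amssymb,amsthm,sectsty}
\usepackage[round,comma]{natbib}
\usepackage[hidelinks]{hyperref}

\sectionfont{\centering\fontsize{14}{15}\selectfont}
\subsectionfont{\centering\fontsize{12}{13}\selectfont}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}

\title{\textbf{Short Proofs of Information Aggregation\\ under Motivated Reasoning}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Why can a society learn the truth when each member wants to believe their own signal? Acharya, Park and Zaidman showed that such agents still satisfy the Condorcet jury theorem, and that in sequential learning a moderate bias raises welfare while a large one lowers it. We derive these results from two short observations. In every voting equilibrium, and in either state, a vote is at least as accurate as the signal is in its less accurate state. In sequential learning, an agent's chance of choosing correctly is an affine function of the chance that a cascade has already begun. We also obtain the exact convergence rates without sharp tail estimates or matrix diagonalization. A separate argument closes a gap in the proof that optimal motivation grows with the population.
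\end{abstract}

\section{Introduction}

We give simpler proofs of the results of \citet{apz}, hereafter APZ, on majority voting and on the cascade model of \citet{bhw}. Their agents mix the Bayesian posterior with the belief that their own signal is right, giving weight $w$ to the second. The main findings are APZ's Propositions 2 and 6. Large elections still select the correct policy, although raising $w$ helps in one state and hurts in the other. Long-run welfare in the cascade model rises with $w$ on $[0,1/2)$ and then drops below its Bayesian level. We prove both at full strength, together with APZ's Theorem 1 and their six other propositions. We keep their numbering for these statements and assume none of them. We know of no earlier proofs besides theirs.

For voting, APZ solve for the equilibrium, pass to its limit, and apply Chebyshev's inequality with a correction term. To get the rate of convergence they combine a binomial estimate of \citet{ferrante} with an expansion of the equilibrium strategy. We avoid these steps. A sign comparison shows that every equilibrium vote is correct with probability at least $q_B>1/2$, the smaller of the two signal accuracies. Aggregation is then the classical jury theorem, and it holds uniformly in $w$. For the rate, the incentive constraint itself keeps the pivot probabilities in the two states within a constant factor of each other, and the pivot probability under the limit strategy lies between them. Conditioning on being pivotal, and balancing pivot probabilities across states, are familiar from the Bayesian analyses of \citet{ab}, \citet{fp}, \citet{myerson} and \citet{wit}.

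For sequential learning, APZ count the correct choices along each path of signals. This requires conditional expectations for a random walk that has not yet been absorbed. They also diagonalize the walk's transition matrix. We compute one agent's payoff at a time, which gives an exact welfare formula for every population size, and we replace the diagonalization by a single classical eigenfunction \citep[cf.][Ch.~XIV]{feller}. The formula rests on the independence of duration and winner in the gambler's ruin with equal fortunes. That fact is in \citet{samuels}. The reflection proof we include can be found in \citet{epr}, and APZ use the same symmetry within their count. The economic mechanism goes back at least to \citet{bw}, whose study of overconfident agents with binary signals is largely numerical. \citet{arieli} treat a related bias with unbounded signals.

There are two places where we claim no simplification. The formula for motivated beliefs, Theorem 1, amounts to completing a square, and our proof only condenses APZ's. The monotonicity of optimal motivation, one clause of Proposition 7, has an incomplete proof in APZ. We supply a complete one of comparable length. No other result depends on that clause.

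\section{Motivated Reasoning}

Following the dissonance-reduction view of \citet{abs} and \citet{little}, APZ let an agent trade accuracy against a belief they would prefer to hold. Let $P$ be the objective belief and $P_Z$ the preferred one, both probability measures on a measurable space $(\Omega,\mathcal F)$. Put $Q=P+P_Z$ and identify measures with their $Q$-densities. Given $w\in[0,1]$, the agent chooses a probability measure $\hat P\ll Q$ to minimize
\begin{equation}
w\|\hat P-P_Z\|_{L^2(Q)}^2+(1-w)\|\hat P-P\|_{L^2(Q)}^2. \tag{$\ast$}
\end{equation}

\begin{theorem}\label{thm:belief}
The only minimizer of $(\ast)$ is $\hat P=wP_Z+(1-w)P$.
\end{theorem}

In both applications the state is binary, $P$ is the agent's Bayesian posterior, and $P_Z$ is that posterior conditioned on the state that the agent's signal favors. Motivation thus changes the probabilities of the states and leaves beliefs conditional on the state intact. If the Bayesian odds on the favored state are $O$, its motivated probability is $(O+w)/(1+O)$. Its motivated odds are therefore
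\begin{equation}\label{eq:odds}
\hat O=\frac{O+w}{1-w}\ \ge\ O,
\end{equation}
with $\hat O=\infty$ when $w=1$. This is all that we use about motivated beliefs.

\section{The Condorcet Jury Theorem}

\subsection{Model}

The state $\theta\in\{A,B\}$ is uniformly distributed. There are $2N+1$ voters, $N\ge1$, with signals in $\{a,b\}$ that are independent given $\theta$. Signal $a$ has probability $q_A$ in state $A$ and signal $b$ has probability $q_B$ in state $B$, where $1/2<q_B\le q_A<1$. The voters choose between policies $A$ and $B$ by simultaneous majority vote. Everyone receives $1$ if the policy matches the state and $0$ otherwise.

A symmetric profile is a pair $(\sigma^A,\sigma^B)$, where $\sigma^A$ is the probability of voting $A$ after signal $a$ and $\sigma^B$ that of voting $B$ after signal $b$. The profile $(1,1)$ is \emph{sincere}. A profile is \emph{responsive} if a vote is pivotal with positive probability, which excludes only $(1,0)$ and $(0,1)$. An \emph{equilibrium} is a responsive symmetric profile in which both types best respond under their motivated beliefs. Welfare $W_N(\theta,w)$ is the objective probability, in equilibrium and given $\theta$, that policy $\theta$ wins.

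\subsection{Equilibrium Analysis}

The probabilities that a single vote is correct in states $A$ and $B$ are
\[
x=q_A\sigma^A+(1-q_A)(1-\sigma^B),\qquad y=q_B\sigma^B+(1-q_B)(1-\sigma^A).
\]
A tie among the other $2N$ voters has likelihood ratio
\[
L=\left(\frac{x(1-x)}{y(1-y)}\right)^N
\]
in favor of $A$. By \eqref{eq:odds} with $O=q_A/(1-q_B)$, type $a$ prefers to vote $A$, is indifferent, or prefers to vote $B$ according as $L$ is above, equal to, or below
\[
\psi(w)=\frac{(1-w)(1-q_B)}{q_A+w(1-q_B)}<1.
\]
In particular, type $a$ strictly prefers to vote sincerely when $L\ge1$. Type $b$ also has $\hat O>1$, and so strictly prefers to vote sincerely when $L\le1$. These facts already confine the equilibrium. Put
\[
s_0=\frac1{1+q_A-q_B},\qquad v=q_As_0.
\]

\begin{lemma}\label{lem:vote}
Every equilibrium satisfies $\sigma^B=1$, $\sigma^A\ge s_0$,
\[
q_B\le y\le v\le x\le q_A,\qquad\text{and}\qquad \psi(w)\le L\le1.
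\]
\end{lemma}

The first chain of inequalities gives aggregation, and the two together give its rate. The explicit formula in the next result is used for neither.

\begin{proposition}\label{prop:eq}
There is exactly one equilibrium $\sigma_N$. It is sincere if $q_A=q_B$. If $q_A>q_B$, put
\[
N^*(w)=\left\lceil \log\psi(w)\Big/\log\frac{q_A(1-q_A)}{q_B(1-q_B)}\right\rceil,\qquad N^*(1)=\infty.
\]
Then $\sigma_N$ is sincere for $N<N^*(w)$, and otherwise
\[
\sigma_N=\left(\frac{q_A-\psi(w)^{1/N}(1-q_B)}{q_A^2-\psi(w)^{1/N}(1-q_B)^2},\ 1\right).
\]
\end{proposition}

\begin{proposition}\label{prop:cjt}~
\begin{enumerate}
\item[(i)] The equilibria converge to $\sigma_\infty=(s_0,1)$ if $w<1$ and to $\sigma_\infty=(1,1)$ if $w=1$. In both states and for every $w$,
\[
1-W_N(\theta,w)\le\big(4q_B(1-q_B)\big)^N\longrightarrow0.
\]
\item[(ii)] Fix $N$. If $q_A=q_B$, welfare does not depend on $w$. If $q_A>q_B$, welfare in each state is constant on $\{w:N<N^*(w)\}$. On $\{w:N\ge N^*(w)\}$, $W_N(A,w)$ is strictly increasing and $W_N(B,w)$ is strictly decreasing.
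\end{enumerate}
\end{proposition}

Write $a_N=\Theta(b_N)$ when $a_N/b_N$ stays between two positive constants. Let $\tilde\sigma^\theta_\infty$ be the probability of a correct vote in state $\theta$ under $\sigma_\infty$. It equals $v$ if $w<1$ and $q_\theta$ if $w=1$.

\begin{proposition}\label{prop:rate}
For each $w\in[0,1]$ and each state $\theta$,
\[
1-W_N(\theta,w)=\Theta\Big(\big(4\tilde\sigma^\theta_\infty(1-\tilde\sigma^\theta_\infty)\big)^N\big/\sqrt N\Big).
\]
\end{proposition}

The rate is thus the same for all $w<1$.

\section{Sequential Social Learning}

\subsection{Model}

The state $\theta\in\{A,B\}$, again uniform, now names the better of two restaurants. Agents $1,2,\dots$ have conditionally independent binary signals, each correct with probability $p\in(1/2,1)$. Put $q=1-p$. Each agent sees their own signal and all earlier choices, then picks the restaurant with the higher motivated probability of being better. Ties are resolved in favor of the agent's signal. A correct choice pays $1$ and an incorrect one pays $0$. A \emph{cascade} has begun once choices no longer depend on signals.

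In this section $W_N(w)$ is the objective expectation of the average payoff of the first $N$ agents, and $W(w)=\lim_N W_N(w)$. By symmetry, conditioning on the state changes neither.

\subsection{Equilibrium Analysis}

Let $S_n$ be the number of correct signals minus the number of incorrect ones among the first $n$, and let $\tau_k=\min\{n:|S_n|=k\}$. Define
\[
k^*(w)=2+\left\lfloor\frac{-\log(1-2w)}{\log(p/q)}\right\rfloor\quad(w<1/2),\qquad
\phi_k=\frac{p^k}{p^k+q^k}.
\]
The sequence $\phi_k$ increases strictly from $\phi_1=p$ to the limit $1$.

\begin{proposition}\label{prop:play}
The signals determine the equilibrium choices uniquely. If $w\ge1/2$, all agents follow their signals. If $w<1/2$ and $k=k^*(w)$, agents $1,\dots,\tau_k$ follow their signals, and all later agents choose the restaurant that leads at time $\tau_k$.
\end{proposition}

Before a cascade, an agent is right with probability $p$. In a cascade, an agent is right with probability $\phi_k$, no matter when it began. Part (c) of the next lemma records this.

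\begin{lemma}\label{lem:walk}
Let $k\ge2$ and $\lambda=2\sqrt{pq}\,\cos(\pi/2k)\in(0,1)$.
\begin{enumerate}
\item[(a)] $\Pr[\tau_k>n]=\Theta(\lambda^n)$. In particular, $\E[\tau_k]<\infty$.
\item[(b)] $S_{\tau_k}$ is independent of $\tau_k$ and equals $k$ with probability $\phi_k$.
\item[(c)] If $k=k^*(w)$, then
\begin{equation}\label{eq:welfare}
W_N(w)=p+(\phi_k-p)\,\frac1N\sum_{n=0}^{N-1}\Pr[\tau_k\le n].
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proposition}\label{prop:cascade}
There is no cascade when $w\ge1/2$. When $w<1/2$, a cascade begins almost surely, and it selects the better restaurant with probability $\phi_{k^*(w)}$.
\end{proposition}

\begin{proposition}\label{prop:welfare}
On $[0,1/2)$, welfare is the nondecreasing step function $W(w)=\phi_{k^*(w)}$, which exceeds $p$ and tends to $1$ as $w\uparrow1/2$. On $[1/2,1]$, welfare is $p$.
\end{proposition}

\subsection{Finite Population Analysis}

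Formula \eqref{eq:welfare} displays the tradeoff in a finite population. A higher threshold raises the gain $\phi_k-p$ from being in a cascade and lowers the expected share of agents who are in one. Let $w^*(N)$ be the set of maximizers of $W_N$ on $[0,1]$.

\begin{proposition}\label{prop:finite}~
\begin{enumerate}
\item[(i)] For $w<1/2$, $W_N(w)$ is nondecreasing in $N$ and converges to $W(w)$. It equals $p$ for $N\le k^*(w)$ and increases strictly from then on.
\item[(ii)] For $N\ge3$, the set $w^*(N)$ is nonempty, $\sup w^*(N)<1/2$, and $\sup w^*(N)$ is nondecreasing in $N$. Moreover, $\inf w^*(N)\to1/2$.
\end{enumerate}
\end{proposition}

Everything here can be read from \eqref{eq:welfare} except the monotonicity of $\sup w^*(N)$. For that clause, APZ argue that $W_N(\tilde w)\ge W_N(w)$ implies $W_{N+1}(\tilde w)\ge W_{N+1}(w)$ whenever $\tilde w>w$. Their estimates give an inequality of the form $\E[(N-\tau_k)Y]\ge0$, but the next step uses $\E[Y]\ge0$. The weight cannot simply be dropped. Indeed, if $k^*(w)=N<k^*(\tilde w)$, then $W_N(w)=W_N(\tilde w)=W_{N+1}(\tilde w)=p<W_{N+1}(w)$. Appendix~\ref{app:mono} shows that the implication does hold when $k^*(w)<N$, which is enough.

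\begin{proposition}\label{prop:speed}
Let $w<1/2$ and $k=k^*(w)$. Then
\begin{enumerate}
\item[(i)] $\Pr[\tau_k>N]=\Theta\big([4pq\cos^2(\pi/2k)]^{N/2}\big)$;
\item[(ii)] $W(w)-W_N(w)=\Theta(1/N)$. More precisely, $N\big(W(w)-W_N(w)\big)\to(\phi_k-p)\E[\tau_k]$.
\end{enumerate}
\end{proposition}

\section{Conclusion}

The proofs show how little the aggregation results depend on the form of the bias. The bound in Proposition~\ref{prop:cjt}(i) needs only that each voter, before conditioning on a tie, considers the state favored by their signal the more likely one. Formula \eqref{eq:welfare} needs only that agents follow their signals until the lead reaches a common symmetric threshold. Both therefore apply to any distortion of the odds on the state that has these properties.

\appendix
\section*{Appendix}

\section{Results from Section 2}

\subsection{Proof of Theorem \ref{thm:belief}}

Let $f,g,h$ be the $Q$-densities of $P,P_Z,\hat P$. Pointwise,
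\[
w(h-g)^2+(1-w)(h-f)^2=\big(h-wg-(1-w)f\big)^2+w(1-w)(f-g)^2.
\]
The last term is integrable, since $0\le f,g\le1$. So the integral is least exactly when $h=wg+(1-w)f$ almost everywhere, and this is a probability density. \qed

\section{Results from Section 3}

\subsection{Proof of Lemma \ref{lem:vote}}

Whatever $L$ is, at least one type votes sincerely. Responsiveness then gives $\sigma^A+\sigma^B>1$, so
\[
x+y-1=(q_A+q_B-1)(\sigma^A+\sigma^B-1)>0.
\]
Since $x(1-x)-y(1-y)=(y-x)(x+y-1)$, we have $L>1$ exactly when $y>x$. But $L>1$ would force $\sigma^A=1$, and hence $x\ge q_A\ge q_B\ge y$. Therefore $L\le1$, $x\ge y$ and $\sigma^B=1$. Responsiveness gives $\sigma^A>0$, so $L\ge\psi(w)$.

Now $x=q_A\sigma^A\le q_A$ and $y=1-(1-q_B)\sigma^A\ge q_B$. The first expression increases in $\sigma^A$, the second decreases, and both equal $v$ at $s_0$. Thus $x\ge y$ gives $\sigma^A\ge s_0$ and $y\le v\le x$. \qed

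\subsection{Proof of Proposition \ref{prop:eq}}

By Lemma~\ref{lem:vote}, only the profiles $(s,1)$ with $s_0\le s\le1$ need be considered. For these, $L=g(s)^N$, where
\[
g(s)=\frac{q_A(1-q_As)}{(1-q_B)\big(1-(1-q_B)s\big)}
\]
is continuous and strictly decreasing, with $g(s_0)=1$. So $L\le1$, and type $b$ is best responding. Type $a$ is best responding exactly when $g(s)^N=\psi(w)$, or when $s=1$ and $g(1)^N>\psi(w)$. Exactly one $s$ qualifies. If $q_A=q_B$, it is $s=s_0=1$. Otherwise $g(1)^N>\psi(w)$ is equivalent to $N<N^*(w)$, and solving $g(s)=\psi(w)^{1/N}$ gives the stated formula. \qed

\subsection{Proof of Proposition \ref{prop:cjt}}

Let $u=x$ in state $A$ and $u=y$ in state $B$, so that
\begin{equation}\label{eq:tail}
1-W_N(\theta,w)=\sum_{j=0}^N\binom{2N+1}{j}u^j(1-u)^{2N+1-j}.
\end{equation}

(i) These binomial coefficients sum to $4^N$, and $u\ge q_B>1/2$ by Lemma~\ref{lem:vote}. So \eqref{eq:tail} is at most $(4u(1-u))^N\le(4q_B(1-q_B))^N$. For $w<1$, the bounds $\psi(w)^{1/N}\le g(\sigma_N^A)\le1$ give $\sigma_N^A\to s_0$. For $w=1$, voting is sincere for all $N$.

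(ii) Sincere voting does not depend on $w$. Where $N\ge N^*(w)$ we have $g(\sigma^A_N)^N=\psi(w)$, and both $g$ and $\psi$ are strictly decreasing. Raising $w$ therefore raises $\sigma_N^A$, which raises $x$ and lowers $y$. Welfare is strictly increasing in $u$, because it is the probability that the median of $2N+1$ independent uniform variables on $[0,1]$ is at most $u$. \qed

\subsection{Proof of Proposition \ref{prop:rate}}

In \eqref{eq:tail}, term $j-1$ is at most $(1-u)/u\le(1-q_B)/q_B<1$ times term $j$. The sum is thus within a constant factor of its last term \citep[a standard comparison; see][Ch.~VI]{feller}. Since $1-u\ge1-q_A$ and $\binom{2N+1}{N}=\Theta(4^N/\sqrt N)$ by Stirling's formula,
\[
1-W_N(\theta,w)=\Theta\big((4u(1-u))^N/\sqrt N\big).
\]
If $w=1$, then $u=q_\theta$ and we are done. If $w<1$, Lemma~\ref{lem:vote} gives
\[
\big(x(1-x)\big)^N\le\big(v(1-v)\big)^N\le\big(y(1-y)\big)^N\le\frac{\big(x(1-x)\big)^N}{\psi(w)},
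\]
so replacing $u$ by $v$ changes the estimate by a bounded factor. \qed

\section{Results from Section 4}

\subsection{Proof of Proposition \ref{prop:play}}

Suppose the signals revealed so far give a lead of $j\in\mathbb Z$ to the restaurant that the agent's own signal opposes. Then $O=(q/p)^{j-1}$. By \eqref{eq:odds}, the agent goes against their signal exactly when $O<1-2w$. This never happens if $w\ge1/2$, and otherwise it is equivalent to $j\ge k^*(w)$. By induction, choices reveal signals until one restaurant leads by $k^*(w)$. From then on both types choose that restaurant, and nothing more is revealed. \qed

\subsection{Proof of Lemma \ref{lem:walk}}

(a) The function $h(j)=(q/p)^{j/2}\cos(\pi j/2k)$ is positive for $|j|<k$, vanishes at $\pm k$, and satisfies $ph(j+1)+qh(j-1)=\lambda h(j)$. By induction, $\E[h(S_n)\mathbf 1_{\{\tau_k>n\}}]=\lambda^n$. On $\{\tau_k>n\}$, the value $h(S_n)$ lies between two positive constants.

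(b) Reversing all signals pairs the paths with $\tau_k=n$ and $S_n=k$ with those with $\tau_k=n$ and $S_n=-k$. In each pair the probabilities are in the ratio $p^k:q^k$, whatever $n$ is.

(c) The signal of agent $n+1$ is correct with probability $p$, independently of $\{\tau_k>n\}$. By Proposition~\ref{prop:play} and (b), this agent is right with probability $p\Pr[\tau_k>n]+\phi_k\Pr[\tau_k\le n]$. Average over $n=0,\dots,N-1$. \qed

\subsection{Proofs of Propositions \ref{prop:cascade}--\ref{prop:speed}}

For $w\ge1/2$ all agents follow their signals, so there is no cascade and $W_N(w)=p$. Now let $w<1/2$ and $k=k^*(w)$. Parts (a) and (b) of Lemma~\ref{lem:walk} give Propositions~\ref{prop:cascade} and~\ref{prop:speed}(i).

The sequence $\Pr[\tau_k\le n]$ is nondecreasing, tends to $1$, and is positive exactly when $n\ge k$. Its average in \eqref{eq:welfare} is therefore zero for $N\le k$ and then increases strictly to $1$. This proves Propositions~\ref{prop:welfare} and~\ref{prop:finite}(i). Proposition~\ref{prop:speed}(ii) follows on rewriting \eqref{eq:welfare} as
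\[
N\big(\phi_k-W_N(w)\big)=(\phi_k-p)\sum_{n=0}^{N-1}\Pr[\tau_k>n].
\]

For Proposition~\ref{prop:finite}(ii), note that $k^*(w)=k$ exactly on $[w_k,w_{k+1})$, where $w_k=\frac12(1-(q/p)^{k-2})$ increases to $1/2$. Welfare exceeds $p$ exactly for the thresholds $2\le k<N$. So for $N\ge3$ an optimum exists and $\sup w^*(N)\le w_N<1/2$. For fixed $K$, thresholds up to $K$ yield at most $\phi_K$, whereas threshold $K+1$ yields more than $\phi_K$ for all large $N$. Hence $\inf w^*(N)\to1/2$. The one remaining clause is proved next. \qed

\subsection{Monotonicity in Proposition \ref{prop:finite}(ii)}\label{app:mono}

For all integers $n$, put
\[
c_k=\phi_k-p,\qquad F_k(n)=\Pr[\tau_k\le n],\qquad G_k(n)=\sum_{i<n}F_k(i)=\E[(n-\tau_k)^+].
\]
By \eqref{eq:welfare}, the optimal thresholds maximize $c_kG_k(N)$. We show that, for $2\le k<l$ and $k<N$,
\begin{equation}\label{eq:cross}
c_lG_l(N)\ge c_kG_k(N)\quad\Longrightarrow\quad c_lF_l(N)\ge c_kF_k(N).
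\end{equation}
Adding the two inequalities gives $c_lG_l(N+1)\ge c_kG_k(N+1)$. The largest optimal threshold at $N$, which is less than $N$, is then at least as good as every smaller threshold at $N+1$. This is the desired monotonicity. Fix $k$ and put $\kappa=k(k-1)$.

\medskip
\noindent\emph{Step 1: the law of $\tau_k$.} Let $\alpha=\frac12\log(p/q)$. For $0<z\le1$, define $\beta\ge\alpha$ by $\cosh\beta=z^{-1}\cosh\alpha$. Since $pe^{-\alpha}=qe^{\alpha}=1/(2\cosh\alpha)$, the process $z^ne^{-\alpha S_n}\cosh(\beta S_n)$ is a martingale, bounded up to each $\tau_j$. Optional stopping, Lemma~\ref{lem:walk}(b) and $\phi_j=\frac12(1+\tanh j\alpha)$ give, for $j\ge2$,
\begin{equation}\label{eq:gf}
\E[z^{\tau_j}]=\frac{\cosh j\alpha}{\cosh j\beta},\qquad
c_j\E[z^{\tau_j}]=\frac{\sinh((j-1)\alpha)}{2\cosh\alpha\,\cosh j\beta}.
\end{equation}
Now $\cosh k\beta$ is the Chebyshev polynomial of degree $k$ in $\cosh\beta$, with zeros $\cos((2i-1)\pi/2k)$ for $1\le i\le k$. Pairing opposite zeros yields
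\[
\E[z^{\tau_k}]=z^k\prod_{1\le i\le k/2}\frac{1-\lambda_i}{1-\lambda_iz^2},\qquad
\lambda_i=4pq\cos^2\frac{(2i-1)\pi}{2k}\in(0,1).
\]
Thus $X=(\tau_k-k)/2$ is a sum of independent geometric variables on $\{0,1,\dots\}$. This kind of decomposition is due to Karlin, McGregor and Keilson; see \citet{fill}, and \citet{lengyel} for the fair walk.

We use the standard fact that the convolution of two positive log-concave sequences on $\{0,1,\dots\}$ is log-concave \citep{kg,hoggar}. It shows that $f_i=\Pr[X=i]$ and $H_m=f_0+\dots+f_m$ are log-concave. In particular, $f$ is unimodal. Also, Wald's identity gives $\E[\tau_k]=k\tanh(k\alpha)/\tanh\alpha\le k^2$, so $2\E[X]\le\kappa$.

\medskip
\noindent\emph{Step 2: if $z=\kappa/(\kappa+1)$, then $c_j\E[z^{\tau_j}]$ is strictly decreasing in $j\ge k$.} For this $z$,
\[
\sinh^2\beta-\sinh^2\alpha=(z^{-2}-1)\cosh^2\alpha\ge z^{-2}-1=\frac1{(k-1)^2}+\frac1{k^2}.
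\]
Since $\cosh nt>\sinh nt\ge n\sinh t$ for $t>0$ and $n\ge1$, it follows that
\[
\sinh^2\alpha\,\coth^2((j-1)\alpha)\le\sinh^2\alpha+\frac1{(k-1)^2}
\le\sinh^2\beta-\frac1{k^2}<\sinh^2\beta\,\tanh^2j\beta.
\]
The addition formulas now give
\[
\frac{\sinh j\alpha}{\sinh((j-1)\alpha)}=\cosh\alpha+\sinh\alpha\coth((j-1)\alpha)
<\cosh\beta+\sinh\beta\tanh j\beta=\frac{\cosh((j+1)\beta)}{\cosh j\beta}.
\]
By \eqref{eq:gf}, this is the claim.

\medskip
\noindent\emph{Step 3: the ratio $r(n)=G_k(n)/F_k(n)=\E[n-\tau_k\mid\tau_k\le n]$ satisfies}
\begin{equation}\label{eq:r}
r(n)\le\max\{r(N),\kappa\}\qquad(k\le n\le N).
\end{equation}
We have $r(k+2m)=2\sum_{j=1}^mH_{m-j}/H_m$, which is nondecreasing in $m$ by log-concavity. We also have $r(k+2m+1)=r(k+2m)+1$. Hence $r(n)\le r(n+2)$ for all $n\ge k$, and it suffices to show that $r(N-1)>r(N)$ implies $r(N-1)\le\kappa$.

Suppose $r(N-1)>r(N)$. Then $N=k+2m$ with $m\ge1$, and clearing denominators gives $f_mG_k(N-1)>F_k(N-1)^2$. With $U_i=f_i+\dots+f_{m-1}$ and $U_m=0$, this reads
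\[
\sum_{i<m}f_i\,(2m-2i-1)f_m>U_0^2=\sum_{i<m}f_i\,(U_i+U_{i+1}).
\]
So $U_i<(m-i)f_m$ for some $i<m$. One of $f_i,\dots,f_{m-1}$ is then less than $f_m$, and by unimodality so are all earlier terms. Thus $U_0<mf_m$, which says that $f_m$ exceeds the average $\bar f$ of $f_0,\dots,f_m$.

By unimodality again, the indices $j\le m$ with $f_j>\bar f$ form an interval ending at $m$. Since the numbers $f_j-\bar f$ sum to zero, $\sum_{j\le m}j(f_j-\bar f)>0$. Equivalently, $\mu=\E[X\mid X\le m]$ exceeds $m/2$. Hence $m<2\E[X]\le\kappa$ and $r(N)=2m-2\mu<m$. As $m$ and $\kappa$ are integers,
\[
r(N-1)=r(N-2)+1\le r(N)+1<m+1\le\kappa.
\]

\medskip
\noindent\emph{Step 4: proof of \eqref{eq:cross}.} Let $D=\tau_l-\tau_k$. Given the history up to $\tau_k$, the law of $D$ depends only on $S_{\tau_k}$. So $D$ is independent of $\tau_k$ by Lemma~\ref{lem:walk}(b), and
\[
F_l(N)=\E[F_k(N-D)],\qquad G_l(N)=\E[G_k(N-D)].
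\]
Assume $c_lG_l(N)\ge c_kG_k(N)$. The right side is positive because $k<N$.

Suppose $r(N)\le\kappa$. Then \eqref{eq:r} gives $G_k(n)\le\kappa F_k(n)$ for all $n\le N$, both sides being zero for $n<k$. Equivalently, $G_k(n)\le zG_k(n+1)$ with $z=\kappa/(\kappa+1)$. Iterating and using Step 2,
\[
c_lG_l(N)\le c_l\E[z^D]\,G_k(N)=\frac{c_l\E[z^{\tau_l}]}{\E[z^{\tau_k}]}\,G_k(N)<c_kG_k(N),
\]
a contradiction. So $r(N)>\kappa$, and \eqref{eq:r} gives $G_k(n)\le r(N)F_k(n)$ for all $n\le N$. Putting $n=N-D$ and taking expectations,
\[
r(N)\,c_lF_l(N)\ge c_lG_l(N)\ge c_kG_k(N)=r(N)\,c_kF_k(N).
\]
Dividing by $r(N)$ proves \eqref{eq:cross}. \qed

\end{document}
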